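\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\eps}{\varepsilon}

\title{Decompositions into hamiltonian Berge cycles in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph with $n$ vertices and $m$ edges has at most $\lfloor m/n\rfloor$ edge-disjoint hamiltonian Berge cycles. We prove that for large $n$ and all $3\le r\le n$, this bound is attained by every nearly regular $r$-uniform hypergraph with minimum degree at least $(1/2+o(1))\Delta_2 n/(r-1)$, where $\Delta_2$ is the maximum codegree. The constant $1/2$ is best possible. In particular, every $2$-design with $n\ge n_0$ points and blocks of size at least $3$ decomposes into hamiltonian Berge cycles whenever $n$ divides the number of blocks. Here $n_0$ is an absolute constant.
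\end{abstract}

\section{Introduction and Results}
\subsection{Terminology and known results}

An {\em $r$-graph} $H$ consists of a vertex set $V(H)$ and a collection $E(H)$ of $r$-element subsets of it, called {\em edges}. Repeated edges are allowed and are regarded as distinct. We write $d(v)$ for the number of edges containing $v$, and $\delta(H)$ and $\Delta(H)$ for its smallest and largest values. The {\em codegree} $d(u,v)$ of distinct vertices is the number of edges containing both, and $\Delta_2(H)$ is the largest codegree.

\begin{definition}
A {\bf Berge path} is a sequence $v_1,e_1,v_2,\ldots,e_{j-1},v_j$ of distinct vertices and distinct edges in which $e_i$ contains $v_i$ and $v_{i+1}$. Adding a further edge that contains $v_j$ and $v_1$ gives a {\bf Berge cycle}. The cycle is {\bf hamiltonian} if $\{v_1,\ldots,v_j\}=V(H)$.
\end{definition}

Dirac~\cite{D} proved that minimum degree $n/2$ forces a hamiltonian cycle in a graph on $n\ge 3$ vertices. For large regular graphs, the same bound forces a whole decomposition.

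\begin{thm}[Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}]\label{cklot}
If $n$ is large and $D\ge\lfloor n/2\rfloor$, then every $D$-regular graph on $n$ vertices decomposes into hamiltonian cycles and at most one perfect matching.
\end{thm}

The analogue of Dirac's Theorem for Berge cycles is known in every uniformity.

\begin{thm}[Kostochka, Luo and McCourt~\cite{KLM}]\label{klm}
Let $3\le r<n$. An $n$-vertex $r$-graph $H$ without repeated edges has a hamiltonian Berge cycle if
\begin{enumerate}
\item[(a)] $r<n/2$ and $\delta(H)>\binom{\lfloor (n-1)/2\rfloor}{r-1}$, or
\item[(b)] $r\ge n/2$ and $\delta(H)\ge r$.
\end{enumerate}
\end{thm}

The bound in (b) is just what is needed to guarantee $n$ edges. The bound in (a) is far larger, because many edges may cover the same pairs. It is natural to ask whether the number of edges is the only obstruction for all $r$ when the pairs are covered evenly, both for one cycle and for a decomposition.

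Bermond, Germa, Heydemann and Sotteau~\cite{BGHS} conjectured that the complete $r$-graph decomposes into hamiltonian Berge cycles whenever $n$ divides $\binom nr$. Verrall~\cite{V} completed the case $r=3$, and the following theorem covers all but finitely many of the other cases.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{ko}
If $n\ge30$, $4\le r<n$ and $n$ divides $\binom nr$, then the complete $n$-vertex $r$-graph decomposes into hamiltonian Berge cycles.
\end{thm}

The complete $r$-graph is an example of a {\em $2$-design}, an $r$-graph in which all pairs have the same positive codegree. Other examples are Steiner triple systems and projective planes. A single hamiltonian Berge cycle is known to exist in several classes of designs. Lazebnik, Mellinger and Vega~\cite{LMV} found one in every projective plane. For $r=o(\sqrt n)$ one can use the rainbow version of Dirac's Theorem by Coulson and Perarnau~\cite{CP}. For large symmetric designs one can use the theorem of Brada\v c and Janzer~\cite{BJ} on regular bipartite expanders. These results do not give decompositions.

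\subsection{Our results}

We extend Theorem~\ref{ko} from complete hypergraphs to all large designs.

\begin{thm}\label{designs}
There is an absolute constant $n_0$ such that every $2$-design with $n\ge n_0$ vertices, $m$ edges and edge size $r\ge3$ has $\lfloor m/n\rfloor$ edge-disjoint hamiltonian Berge cycles. In particular, it decomposes into such cycles if and only if $n$ divides $m$.
\end{thm}

This is a special case of a hypergraph counterpart of Theorem~\ref{cklot}.

\begin{thm}\label{dirac}
For every $\alpha>0$ there are $\eta>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $3\le r\le n$, and let $H$ be an $r$-graph with $n$ vertices and $m$ edges. If $\Delta(H)\le(1+\eta)\delta(H)$ and
\begin{equation}\label{cond}
\delta(H)\ge\Big(\frac12+\alpha\Big)\frac{\Delta_2(H)\,n}{r-1},
\end{equation}
then $H$ has $\lfloor m/n\rfloor$ edge-disjoint hamiltonian Berge cycles.
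\end{thm}

The constants do not depend on $r$ or $m$, and $H$ may have as few as $n$ edges. Every regular $r$-graph with $r-1\ge(1/2+\alpha)n$ satisfies~\eqref{cond}. For these hypergraphs we therefore obtain an optimal packing in place of the single cycle in Theorem~\ref{klm}(b). Unlike in the graph case, exact regularity is not needed. The next two constructions show the roles of the hypotheses.

\medskip
{\bf Construction 1.} Let $H_1$ be the disjoint union of two copies of a design on $n/2$ vertices. It is regular with $\delta(H_1)=\Delta_2(H_1)(n/2-1)/(r-1)$, and it has no hamiltonian Berge cycle. So $1/2$ cannot be lowered in~\eqref{cond}.

\medskip
{\bf Construction 2.} Obtain $H_2$ from a large Steiner triple system by deleting about $2/5$ of the triples through one vertex $v$. Then $\delta(H_2)=d(v)\sim 3n/10$, so~\eqref{cond} holds with $\alpha=1/20$. But $\lfloor m/n\rfloor\sim n/6$ cycles would need about $n/3$ edges at $v$. So near regularity cannot be dropped.

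\medskip
Our results require $n$ to be large and leave a margin $\alpha$ in~\eqref{cond}. They do not contain Theorem~\ref{klm}. They also do not settle Salia's double Hall conjecture (see~\cite{BGJNP}), which proposes a criterion for a hamiltonian Berge cycle with no regularity assumption.

\subsection{Outline of the proofs}

For an $r$-graph with $n$ vertices and $m$ edges, let
\[
D=\frac{mr}{n}\qquad\text{and}\qquad \lambda=\frac{D(r-1)}{n-1}
\]
be the average degree and the average codegree. We prove the following statement.

\begin{thm}\label{main}
For every $C\ge2$ there are $\eta>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $3\le r\le n$, and let $H$ be an $r$-graph with $n$ vertices and $m$ edges such that
\begin{enumerate}
\item[(a)] $|d(v)-D|\le\eta D$ for every vertex $v$,
\item[(b)] $\Delta_2(H)\le C\lambda$, and
\item[(c)] for every vertex $v$, at least $(1/2+1/C)n$ vertices $u$ satisfy $d(u,v)\ge\lambda/C$.
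\end{enumerate}
Then $H$ has $\lfloor m/n\rfloor$ edge-disjoint hamiltonian Berge cycles.
\end{thm}

To deduce Theorem~\ref{dirac}, we may assume $\alpha\le1$. Condition~\eqref{cond} gives $\Delta_2/2\le\lambda\le\Delta_2$. Since $\sum_u d(u,v)=(r-1)d(v)$, it also gives at least $(1/2+\alpha/2)n$ vertices $u$ with $d(u,v)\ge\alpha\Delta_2/2$. Thus Theorem~\ref{main} applies with $C=2/\alpha$. A design is regular with $(r-1)\delta=(n-1)\Delta_2$, so Theorem~\ref{designs} follows as well.

The proof of Theorem~\ref{ko} matches the hyperedges with the edges of dense graphs and then decomposes those graphs. A design of codegree $1$ has only $n(n-1)/(r(r-1))$ edges, so this route closes as $r$ grows. We use a different feature of Berge cycles: an edge with at least three vertices can be traversed in more than one way.

In Section 3 we split the vertices at random into a small set $W$ and several layers. In Section 4 we allot the edges provisionally to pairs of consecutive layers. In Section 5 we build, for each cycle, a {\em sorter} on $W$. It joins any system of paths through the layers into one cycle, always using the same set of edges. In Section 6 flows and K\"onig's theorem turn the remaining edges into such systems of paths.

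Building paths from matchings between random layers is a standard technique; see for example~\cite{FKL}. Switches of the kind we use go back to the sorting networks of~\cite{HMMP}, which were also used in~\cite{DMMPS}. Arranging them in a chain is taken from Wang and Yu~\cite{WY}. What we add is that both states of a switch can use the same hyperedges, so no reserved edges are left over.

Below, all paths and cycles are Berge paths and cycles.

\section{Setup and general lemmas}

We write $(x)_j=x(x-1)\cdots(x-j+1)$. An event is {\em very likely} if it fails with probability $n^{-\omega(1)}$. Polynomially many such events can hold at once. We use the Chernoff, Hoeffding and Azuma inequalities as in~\cite[Chapter 2]{JLR}.

\subsection{General lemmas}

\begin{lemma}\label{adaptive}
Let $X_1,X_2,\ldots,X_j\in[0,1]$ be random variables revealed in turn. If the sum of their conditional expectations, given the past, is always at most $\nu$, then $\Pr(\sum X_i>2\nu)\le e^{-\nu/3}$.
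\end{lemma}

\begin{proof}
Since $2^x\le1+x$ on $[0,1]$, the partial products of $2^{X_i}\exp(-\mathbb E[X_i\mid\text{past}])$ form a supermartingale. Hence $\mathbb E\,2^{\sum X_i}\le e^\nu$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{tuples}
Fix $K$. Partition an $n$-set uniformly at random into parts of given sizes, possibly conditioned on the parts of at most two elements. Let $\mathcal T$ be a multiset of tuples of length at most three, with a target part for each entry of each tuple. Suppose no element occurs in more than $K|\mathcal T|/n$ tuples. Then very likely the number of tuples with all entries in their targets is within $n^{-1/3}|\mathcal T|$ of its mean.
\end{lemma}

\begin{proof}
Generate the partition from a random permutation. A transposition changes the count by at most $2K|\mathcal T|/n$. By Azuma's inequality, the failure probability is $\exp(-\Omega(n^{1/3}))$.
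\end{proof}

\begin{thm}[Tropp~\cite{T}]\label{tropp}
Let $X$ be a sum of independent random positive semidefinite $d\times d$ matrices, each of norm at most $R$. If all eigenvalues of $\mathbb EX$ are at least $\nu$, then with probability at least $1-de^{-\nu/(8R)}$ all eigenvalues of $X$ are at least $\nu/2$.
\end{thm}

Let $(y_e)_{e\in I}$ be a family of probability vectors on a finite set $J$. The {\em load} of $j\in J$ is $\sum_e y_e(j)$. For $T\subseteq J$, put $y_e(T)=\sum_{j\in T}y_e(j)$ and
\[
\cut(T)=\sum_{e\in I}y_e(T)\,y_e(J-T),\qquad \langle T\rangle=\min\{|T|,|J-T|\}.
\]
Each term of $\cut(T)$ is at most both $y_e(T)$ and $y_e(J-T)$. Therefore
\begin{equation}\label{delete}
\text{\em deleting vectors that contribute at most $a$ to each load lowers $\cut(T)$ by at most $a\langle T\rangle$.}
\end{equation}

\begin{lemma}\label{balance}
Let $q_j\ge0$ for $j\in J$, with $\sum_j q_j=|I|$. Suppose that the load of each $j$ is within $a$ of $q_j$, and that $\cut(T)\ge a\langle T\rangle$ for all $T\subseteq J$. Then each $y_e$ can be replaced by a probability vector with support inside that of $y_e$, so that each $j$ has load exactly $q_j$. If the $q_j$ are integers, then the new vectors can be chosen to be point masses.
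\end{lemma}

\begin{proof}
The differences between the loads and the $q_j$ sum to zero. So their sum over $T$ is at most $a\langle T\rangle$. Hence the number of vectors supported inside $T$ is at most
\[
\sum_e y_e(T)^2=\sum_e y_e(T)-\cut(T)\le\sum_{j\in T}q_j.
\]
This is Hall's condition for the required assignment, which the max-flow min-cut theorem provides.
\end{proof}

\subsection{Setup of the proof of Theorem~\ref{main}}

Let $s=\lfloor m/n\rfloor$. We may assume $s\ge1$.

We first reduce to $m\le n^6$. If $m>n^6$, split the edges at random into a part of size $\lfloor s/2\rfloor n$ and the rest. Each part has between $m/3$ and $2m/3$ edges, and optimal packings of the parts have $s$ cycles in total. With positive probability, all degrees and codegrees in the parts are within $\sqrt{2m\log n}$ of their means. As $D\ge\lambda\ge6m/n^2$, the ratios $d(v)/D$ and $d(u,v)/\lambda$ then change by at most $n^2\sqrt{(\log n)/m}$. Repeat until all parts have at most $n^6$ edges. The errors are bounded by a geometric series with sum $o(1)$. So the final parts satisfy (a)--(c) with $2\eta$ and $2C$, and the reduction follows after renaming the constants.

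Choose constants, with $h$ an integer, such that
\[
1/n_0\ll1/h\ll\eps\ll\rho\ll1/C,\qquad\text{and put}\qquad\eta=\eps,\quad\kappa=\sqrt\eps .
\]
Here each constant is sufficiently small in terms of those to its right. Terms $o(1)$ tend to zero as $n\to\infty$, uniformly in $r$ and $H$.

A pair $uv$ of distinct vertices is {\em good} if $d(u,v)\ge\lambda/C$, and then $u$ is a {\em good neighbour} of $v$. By (b), $\lambda\ge1/C$. Since $D\ge r$, we have $D^2\ge\lambda(n-1)\ge(n-1)/C$. Thus
\begin{equation}\label{small}
\frac r{\lambda n}\le\frac2D=O(n^{-1/2}).
\end{equation}

We divide the $s$ cycles to be found into $k$ {\em batches}, where batch $b$ has $t_b$ cycles.
\begin{itemize}
\item If $r\ge\log^2n$, we call $r$ {\em large} and take $k=s$ and all $t_b=1$.
\item Otherwise $r$ is {\em small}, and $m=\lambda n(n-1)/(r)_2$ gives $s\ge n/(2C\log^4n)$. Put $t=\lceil\log^2n\rceil$ and $k=\lfloor s/t\rfloor\ge n/\log^7n$, and take all $t_b\in\{t,t+1\}$.
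\end{itemize}
Finally, let
\[
\ell=\lfloor(1-\eps)n/h\rfloor,\qquad p=\ell/n,\qquad w=n-h\ell,\qquad N=k(h-1),\qquad \mu=\frac m{N\ell}.
\]
Then $\eps n\le w\le\eps n+h$ and $w+2\ell\le2\eps n$. Also $\mu\ge s/k$, so $\mu\ge1$, and $\mu\ge\log^2n$ if $r$ is small.

\section{Partitions into layers}

For each batch $b$ we partition $V(H)$ into a set $W_b$ of size $w$ and {\em layers} $L_{b,1},\ldots,L_{b,h}$ of size $\ell$. Let $W_b^+=W_b\cup L_{b,1}\cup L_{b,h}$.

A {\em class} is a pair $c=(b,i)$ with $1\le i<h$, and its {\em sides} are $L_{b,i}$ and $L_{b,i+1}$. There are $N$ classes. If an edge $e$ meets the sides of $c$ in $a$ and $a'$ vertices, put
\[
z_e(c)=(a)_2\,a'+a\,(a')_2=aa'(a+a'-2).
\]
This weight is positive exactly when $e$ meets both sides and meets at least one of them twice. For a uniformly random partition, its mean is $z=(2+o(1))p^3(r)_3$.

A {\em fork} is a tuple $(a,a',u,e)$ in which $a,a',u$ are distinct vertices of the edge $e$ and $aa'$ is good. Put $M=\lambda n^2(r-2)$. By (c), there are at least $M/(2C)$ forks. Each vertex is an entry of at most $6D(r-1)(r-2)\le6M/n$ of them. Each edge is an entry of at most $(r)_3\le M/m$ of them.

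\begin{lemma}\label{partition}
The partitions can be chosen so that the following hold.
\begin{enumerate}
\item[(P1)] Every vertex has at least $(\frac12+\frac1{2C})w$ good neighbours in each $W_b$.
\item[(P2)] For each $b$, at least $\eps^3M/(3C)$ forks have all three vertices in $W_b$.
\item[(P3)] Every edge $e$ satisfies $\sum_c z_e(c)=(1+o(1))Nz$ and $\sum_b t_b\,(|e\cap W_b^+|)_2\le5\eps^2s\,(r)_2$. If $r$ is large, then $e$ meets every layer in $(1+o(1))pr$ vertices.
\item[(P4)] Let $L,L'$ be the sides of a class, in either order, and let $u\in L$. Then both
\[
\sum_{e\ni u}(|e\cap L|-1)\,|e\cap L'|\qquad\text{and}\qquad\sum_{e\ni u}(|e\cap L'|)_2
\]
equal $(1+o(1))p^2d(u)(r-1)(r-2)$.
\item[(P5)] For such $L,L'$ and distinct $u,x\in L$, let $\omega(u,x)=\sum_{e\supseteq\{u,x\}}|e\cap L'|$. Then all distinct $u,u'\in L$ satisfy
\[
\sum_{x\in L-\{u,u'\}}\omega(u,x)\,\omega(u',x)\ge\ell\big(p\lambda(r-2)\big)^2/C^3.
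\]
\item[(P6)] If the classes $c,c'$ belong to different batches, or if $r$ is large, then $\sum_e z_e(c)z_e(c')\ge mz^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the partitions independently and uniformly. There are polynomially many requirements, and we show that each is very likely. Property (P1) follows from (c) and Chernoff's inequality. Property (P2) follows from Lemma~\ref{tuples}.

If $r$ is large, then (P3) follows from Chernoff's inequality for the intersections of $e$ with the layers and with the sets $W_b^+$. It implies $z_e(c)=(1+o(1))z$, and hence (P6). If $r$ is small, then both sums in (P3) split into $k\ge n/\log^7n$ independent terms, one for each batch. Each term is at most a constant times its mean, so Hoeffding's inequality applies.

For (P4), condition on $u\in L$. For each edge $e\ni u$, take all ordered pairs of distinct vertices of $e-u$. There are $d(u)(r-1)(r-2)\ge\lambda(n-1)(r-2)/2$ such pairs, and each vertex occurs in at most $2C\lambda(r-2)$ of them. Apply Lemma~\ref{tuples} with targets $(L,L')$ and with targets $(L',L')$.

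For (P5), condition on $u,u'\in L$. By (c), these vertices have at least $2n/C$ common good neighbours $x$. For each such $x$ and all edges $e\supseteq\{u,x\}$ and $e'\supseteq\{u',x\}$, take all tuples $(x,y,y')$ with $y\in e-\{u,x\}$ and $y'\in e'-\{u',x\}$. This gives at least $(2n/C)(\lambda(r-2)/C)^2$ tuples. By (b), each vertex occurs in at most $3(C\lambda(r-2))^2$ of them. Discard the $O(1/n)$ fraction that contain $u$ or $u'$. Each remaining tuple lands in $L\times L'\times L'$ with probability at least $(1-o(1))p^3$, and is then counted by the sum in (P5). Lemma~\ref{tuples} finishes the estimate.

It remains to prove (P6) for small $r$. Expose the partition for the batch of $c$, and assume that it satisfies (P4). For a side $L$ of $c$, we get
\[
\sum_e z_e(c)=\sum_{u\in L}\sum_{e\ni u}\frac{z_e(c)}{|e\cap L|}=(1\pm2\eps)mz.
\]
Take each ordered triple of distinct vertices in each edge $e$ with multiplicity $z_e(c)$. There are $(1\pm2\eps)mz\,(r)_3$ triples. Since $z_e(c)\le(r)_3=O(z)$, each vertex occurs in an $O(1/n)$ fraction of them. Apply Lemma~\ref{tuples} to the partition for the batch of $c'$, once for each of the two terms defining $z_e(c')$. This gives $\sum_e z_e(c)z_e(c')=(1\pm3\eps)mz^2$.
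\end{proof}

Fix these partitions from now on.

\section{Allotting the edges to classes}

For each edge $e$, let $\pi_e$ be the probability distribution on the classes proportional to $z_e$. By (P3), $\pi_e(c)=(1+o(1))z_e(c)/(Nz)$.

Label the edges independently as follows. With probability $1-\rho$, the edge $e$ is {\em fixed} and receives one class drawn from $\pi_e$. Otherwise it is {\em flexible} and receives two classes drawn independently from $\pi_e$. Let $x_e$ be the average of the point masses at the classes that $e$ receives. For a layer $L$ meeting $e$, let $y_e^L$ be the uniform probability vector on $e\cap L$. By (P3) and the lower bounds on $\mu$,
\begin{equation}\label{entries}
y_e^L(u)\le\frac{2\mu}{p\log^2n}\qquad\text{for all }u\in L.
\end{equation}

\begin{lemma}\label{labels}
Let $\gamma=1/(160C^3)$. There is a labelling such that the following hold for every class $c$ and each side $L$ of $c$.
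\begin{enumerate}
\item[(L1)] The vectors $y_e^L$ of the fixed edges that receive $c$ have all loads $(1\pm2\rho)\mu$. Those of the flexible edges that receive $c$ have all loads at most $3\rho\mu$.
\item[(L2)] The vectors $y_e^L$ of the fixed edges that receive $c$ have $\cut(T)\ge\gamma\mu\langle T\rangle$ for all $T\subseteq L$.
\item[(L3)] The vectors $x_e$, for $e\in E(H)$, have all loads $(1\pm3\eps)\mu\ell$.
\item[(L4)] The vectors $x_e$ have $\cut(T)\ge(\rho/40)\mu\ell\langle T\rangle$ for all sets $T$ of classes.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P4) and (a), every $u\in L$ satisfies
\[
\sum_{e\ni u}\pi_e(c)y_e^L(u)=(1+o(1))\frac{2p^2d(u)(r-1)(r-2)}{Nz}=(1+o(1))\frac{d(u)}{Npr}=(1\pm2\eps)\mu.
\]
Summing over $u$ gives $\sum_e\pi_e(c)=(1\pm2\eps)\mu\ell$. So (L1) and (L3) are very likely, by Chernoff's inequality and~\eqref{entries}.

For (L2), let $L'$ be the other side of $c$. Consider an edge $e$ with $a=|e\cap L|\ge1$ and $a'=|e\cap L'|$. For $g:L\to\mathbb R$, put
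\[
Q_e(g)=\sum_u y_e^L(u)g(u)^2-\Big(\sum_u y_e^L(u)g(u)\Big)^2=\frac1{a^2}\sum_{\{u,x\}\subseteq e\cap L}(g(u)-g(x))^2.
\]
This form is positive semidefinite, has norm at most $1/a$, and is unchanged by adding a constant to $g$. Suppose $\sum_u g(u)=0$, and let
\[
\mathcal E=\sum_{\{u,x\}\subseteq L}\omega(u,x)(g(u)-g(x))^2.
\]
When $a\ge2$, we have $z_e(c)/a^2\ge a'/2$. Hence
\begin{equation}\label{form}
\sum_e\pi_e(c)Q_e(g)\ge(1-o(1))\frac{\mathcal E}{2Nz}.
\end{equation}

To bound $\mathcal E$, put $\sigma=p\lambda(r-2)$. By (P4), $\sum_x\omega(u,x)\le2\ell\sigma$ for each $u$. Multiply the inequality
\[
(g(u)-g(u'))^2\le2(g(u)-g(x))^2+2(g(u')-g(x))^2
\]
by $\omega(u,x)\omega(u',x)$, and sum over all ordered triples of distinct $u,u',x\in L$. Using (P5) on the left, we obtain
\[
\frac{\ell\sigma^2}{C^3}\cdot2\ell\|g\|^2\le8\cdot2\ell\sigma\,\mathcal E.
\]
So $\mathcal E\ge\ell\sigma\|g\|^2/(8C^3)$. Moreover, $\ell\sigma\ge\mu Np^3(r)_3$. By~\eqref{form}, the sum of $Q_e(g)$ over the fixed edges receiving $c$ therefore has mean at least $\mu\|g\|^2/(40C^3)$.

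Apply Theorem~\ref{tropp} on the space of functions with sum zero, using~\eqref{entries}. Very likely, the sum is at least $2\gamma\mu\|g\|^2$ for all such $g$. For $g=\mathbf 1_T-|T|/\ell$, the sum equals $\cut(T)$ and $\|g\|^2\ge\langle T\rangle/2$. This proves (L2).

For (L4), we may assume $j=|T|\le N/2$. At least $jN/3$ pairs $c\in T$, $c'\notin T$ are covered by (P6). Each has $\sum_e\pi_e(c)\pi_e(c')\ge m/(3N^2)$. An edge contributes $1/4$ to $\cut(T)$ if it is flexible and receives one class in $T$ and one outside. Hence
\[
\mathbb E\cut(T)=\frac\rho2\sum_e\sum_{c\in T,\,c'\notin T}\pi_e(c)\pi_e(c')\ge\frac{\rho jm}{18N}=\frac\rho{18}\mu\ell j.
\]
By Chernoff's inequality, (L4) fails for $T$ with probability $\exp(-\Omega(jn))$. There are at most $N^j\le n^{6j}$ sets of size $j$, so a union bound completes the proof.
\end{proof}

Fix such a labelling. The next section makes no use of it.

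\section{Existence of sorters}

When a batch $b$ is understood, we omit it from the subscripts.

\begin{definition}
A {\bf sorter} for a batch is a set $S$ of $w+\ell$ edges with the following property. Suppose that $\ell$ paths from $L_1$ to $L_h$ partition $V(H)-W$, and that their edges are distinct and outside $S$. Then these edges together with $S$ form the edge set of a hamiltonian cycle.
\end{definition}

Call a pair $(f,F)$ a {\em test} if $F>0$, the function $f$ maps $E(H)$ to $[0,F/(\log n)^{3/2}]$, and $\sum_e f(e)\le F$.

\begin{lemma}\label{sorters}
Given at most $n^8$ tests, there are pairwise disjoint sorters, $t_b$ for each batch $b$, whose union $U$ satisfies $\sum_{e\in U}f(e)\le\kappa F$ for every given test $(f,F)$.
\end{lemma}

\subsection{Chains of switches}

A {\em core} consists of distinct vertices $a_1,\ldots,a_4,u_1,\ldots,u_4\in W$ and distinct edges $e_i\supseteq\{u_i,a_i,a_{i+1}\}$, with indices modulo $4$. A {\em switch} is a core together with two paths, called {\em links}, from $a_1$ to $u_3$ and from $a_4$ to $u_2$.

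In {\em state} $0$ each $e_i$ leads from $u_i$ to $a_i$. In state $1$ it leads from $u_i$ to $a_{i+1}$. Writing $\Rightarrow$ for a link, the two states consist of the following pairs of paths:
\begin{align*}
\text{state }0:&\quad u_1\to a_1\Rightarrow u_3\to a_3\quad\text{and}\quad u_4\to a_4\Rightarrow u_2\to a_2;\\
\text{state }1:&\quad u_1\to a_2\quad\text{and}\quad u_4\to a_1\Rightarrow u_3\to a_4\Rightarrow u_2\to a_3.
\end{align*}
Both states use all vertices and edges of the switch. They join the {\em entrances} $u_1,u_4$ to the {\em exits} $a_2,a_3$ in the two possible ways.

A {\em chain} consists of $\ell-1$ switches and the following further links:
\begin{itemize}
\item one from an exit of each switch but the last to an entrance of the next switch;
\item one from each vertex of $L_h$ to one of the $\ell$ remaining entrances, bijectively;
\item one from each of the $\ell$ remaining exits to a vertex of $L_1$, bijectively.
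\end{itemize}
There are $5\ell-4$ links in all. We require that all edges in the cores and links be distinct. We also require that the vertex sets of the cores and the interiors of the links partition $W$.

\begin{claim}\label{chain}
The edge set of a chain is a sorter.
\end{claim}

\begin{proof}
For any choice of states, the chain is a union of $\ell$ disjoint paths from $L_h$ to $L_1$ whose interiors partition $W$. So it has $w+\ell$ edges. Together with the given paths from $L_1$ to $L_h$, it forms disjoint cycles covering $V(H)$.

Choose the states to minimize the number of cycles. The two paths of each switch lie on the same cycle, since otherwise changing its state would merge two cycles. Consecutive switches are linked, so all switches lie on one cycle. Every cycle passes through a switch, so there is only one.
\end{proof}

\subsection{Proof of Lemma~\ref{sorters}}

For every batch $b$, we add the following tests to the given ones.
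\begin{enumerate}
\item[(T1)] For each vertex $v$, let $f(e)=|(e\cap W_b)-v|$ if $v\in e$, and $f(e)=0$ otherwise. Take $F=C\lambda w$.
\item[(T2)] Let $f(e)$ be the number of forks with edge $e$ and all three vertices in $W_b$. Take $F=\sum_e f(e)$.
\end{enumerate}
The former are tests by (b) and~\eqref{small}. The latter are tests by (P2) and the bound $f(e)\le M/m$.

We build the $s$ chains one after another by a random process. Each step runs a random trial, conditioned on its success, and selects at most four edges. An edge is {\em touched} if it has been selected at any earlier step, for any chain. We abort the process if the touched edges have $\sum f(e)>\kappa F$ for some test.

A vertex of $W$ is {\em free} if the current chain does not yet use it. We first choose the cores, then give all links but one a single interior vertex, and finally put all free vertices on the last link. Before this last stage, at most $13\ell$ vertices of $W$ are not free. To {\em draw an edge} for a pair means to choose uniformly among the edges containing it.

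\medskip
{\bf Stage 1: The cores.}
Choose $a_1,\ldots,a_4\in W$ independently and uniformly. For each $i$ such that $a_ia_{i+1}$ is good, draw an edge $e_i$ for it and choose $u_i\in e_i-\{a_i,a_{i+1}\}$ uniformly. The trial succeeds if all four pairs are good and the result is a core with free vertices and untouched edges.

For a good pair of free vertices $a,a'$, let $g(a,a')$ be the probability that the edge drawn for it is untouched and the third vertex is free. For all other pairs in $W^2$, put $g=0$. By (P2) and (T2), the number of forks with an untouched edge and three free vertices is at least
\[
(1-\kappa)\frac{\eps^3M}{3C}-13\ell\cdot\frac{6M}n\ge\frac{\eps^3M}{4C}.
\]
Each contributes at least $1/(C\lambda(r-2))$ to $\sum g$. So the symmetric function $g$ has mean at least $\eps/(5C^2)$ on $W^2$. Two applications of the Cauchy--Schwarz inequality give
\[
\mathbb E\prod_{i=1}^4 g(a_i,a_{i+1})\ge\Big(\frac\eps{5C^2}\Big)^4=:2\theta.
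\]

It remains to exclude coincidences. Fix one of $a_i,a_{i+1}$ and let the other be random. Then $u_i$ equals any prescribed vertex with probability at most $C^2/w$, by (b). Also, $e_i$ equals any prescribed edge with probability at most $Cr/(\lambda w)$. For $j\ne i$, one of $a_i,a_{i+1}$ is independent of $(a_j,a_{j+1},e_j,u_j)$. So by~\eqref{small}, the probability that two chosen vertices or two chosen edges coincide is $o(1)$. Thus the trial succeeds with probability at least $\theta$.

Consequently, one such step selects a given edge $e$ with probability at most $4C(|e\cap W|)_2/(\theta w^2\lambda)$. Since $1/h\ll\eps$, we have $4C\ell\le\theta w$. The sum of these probabilities over the $\ell-1$ cores is therefore at most
\begin{equation}\label{coreprob}
\frac{(|e\cap W|)_2}{w\lambda}.
\end{equation}

\medskip
{\bf Stage 2: The links.}
All remaining steps have the following form. We are given distinct {\em ends} $x,y\in W^+$, a set $Y\subseteq W$ with $|Y|\ge w/(2C)$, and an injection $a\mapsto a'$ from $Y$ to $W$. The pairs $xa$ and $ya'$ are good for all $a\in Y$. Choose $a\in W$ uniformly. If $a\in Y$, draw edges for $xa$ and for $ya'$. The trial succeeds if $a\in Y$ and the two edges are distinct and untouched.

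By (T1), each of the two edges is touched with probability at most
\[
\frac1w\cdot\frac C\lambda\cdot\kappa C\lambda w=C^2\kappa.
\]
If the edges coincide, then their common value contains $x$, $y$ and $a$. By (b) and~\eqref{small}, this has probability at most $w^{-1}(C/\lambda)^2C\lambda r=o(1)$. So the trial succeeds with probability at least $1/(3C)$. It follows that the step selects a given edge $e$ with probability at most
\begin{equation}\label{linkprob}
\frac{3C^2}{w\lambda}\sum_{v\in e\cap\{x,y\}}|(e\cap W)-v|.
\end{equation}

For a link from $x$ to $y$ other than the last one, let $Y$ be the set of free common good neighbours of $x$ and $y$, and let $a'=a$. By (P1), $|Y|\ge w/C-13\ell\ge w/(2C)$. The step produces a link with the single interior vertex $a$.

For the last link, let $Z$ be the set of free vertices. Write down its first vertex, then $Z$ in any order, and then its last vertex. Call a consecutive pair in this sequence a {\em gap} if no edge is assigned to it. Initially all consecutive pairs are gaps. We remove them by the usual exchange from Dirac's Theorem.

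Let $xy$ be a gap, and let $a'$ denote the successor of $a$ in the current sequence. Let $Y$ consist of those $a$ for which $a,a'\in Z-\{x,y\}$ and both $xa$ and $ya'$ are good, where $y=x'$. By (P1),
\[
|Y|\ge(w-13\ell-5)-2\Big(\frac12-\frac1{2C}\Big)w\ge\frac w{2C}.
\]
Perform the step, and reverse the part of the sequence between the pairs $xy$ and $aa'$. These two pairs are replaced by $xa$ and $ya'$, to which we assign the selected edges. If $aa'$ had an edge, that edge leaves the chain but still counts as touched. No new gap arises, so eventually none is left and the chain is complete.

\medskip
{\bf The process is not aborted.}
While one chain is built, each vertex is an end in at most two steps of Stage 2. Fix an edge $e$, and add the bounds~\eqref{coreprob} and~\eqref{linkprob} over all steps of all chains. By (P3), the conditional probabilities of selecting $e$ always have sum at most
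\[
\frac{7C^2}{w\lambda}\sum_b t_b\,(|e\cap W_b^+|)_2\le\frac{35C^2\eps^2s\,(r)_2}{\eps n\lambda}\le35C^2\eps\le\frac\kappa2.
\]
Here we used $s\,(r)_2\le m\,(r)_2/n=\lambda(n-1)$.

Given a test $(f,F)$, let $X_i$ be $(\log n)^{3/2}/(4F)$ times the sum of $f$ over the edges selected at step $i$. Lemma~\ref{adaptive} applies with $\nu=\kappa(\log n)^{3/2}/8$. So very likely this test does not abort the process. There are polynomially many tests, and hence with positive probability all $s$ chains are completed. Their edges are all touched, so Claim~\ref{chain} finishes the proof. \qed

\section{Proof of Theorem~\ref{main}}

Apply Lemma~\ref{sorters} with the following tests.
\begin{itemize}
\item For each class $c$, take $f(e)=x_e(c)$ and $F=2\mu\ell$.
\item For each class $c$, side $L$ of $c$ and vertex $u\in L$, take $F=2\mu$. Let $f(e)=y_e^L(u)$ if $e$ is fixed and receives $c$, and $f(e)=0$ otherwise.
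\end{itemize}
These are tests by (L1), (L3) and~\eqref{entries}. Let $U$ be the union of the resulting sorters, and let $I=E(H)-U$. Since $n=h\ell+w$,
\[
|I|=m-s(w+\ell)=s(h-1)\ell+(m-sn).
\]

\medskip
{\bf Step 1: Giving each class enough edges.}
For a class $c=(b,i)$, let $q_c$ be $t_b\ell$ plus a share of the $m-sn$ spare edges, where the shares are integers differing by at most one. Then
\[
\sum_c q_c=|I|,\qquad q_c\ge t_b\ell,\qquad q_c=(1\pm3\eps)\mu\ell.
\]
The last estimate holds because $s(w+\ell)\le2\eps m$ and $t_b=(1+o(1))s/k$.

Consider the vectors $x_e$ for $e\in I$. By (L3) and the first family of tests, the load of each class $c$ is within $(6\eps+2\kappa)\mu\ell\le3\kappa\mu\ell$ of $q_c$. By (L4) and~\eqref{delete},
\[
\cut(T)\ge(\rho/40-2\kappa)\mu\ell\langle T\rangle\ge3\kappa\mu\ell\langle T\rangle.
\]
So Lemma~\ref{balance} gives a partition of $I$ into sets $E_c$ of size $q_c$, in which each edge goes to a class that it received. In particular, $E_c$ contains all fixed edges outside $U$ that received $c$.

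\medskip
{\bf Step 2: Turning each class into matchings.}
Fix $c=(b,i)$ and a side $L$ of $c$, and consider the vectors $y_e^L$ for $e\in E_c$. By (L1) and the second family of tests, all loads are $(1\pm5\rho)\mu$. They are therefore within $6\rho\mu$ of $q_c/\ell$. By (L2) and~\eqref{delete},
\[
\cut(T)\ge(\gamma-2\kappa)\mu\langle T\rangle\ge6\rho\mu\langle T\rangle.
\]
By Lemma~\ref{balance}, each $e\in E_c$ has a probability vector supported on $e\cap L$ such that all loads are exactly $q_c/\ell$. This holds for both sides of $c$.

Form a network with a source, a sink, a node for each vertex of the two sides, and an arc of capacity $1$ for each $e\in E_c$. Join the source to each vertex of $L_{b,i}$, and each vertex of $L_{b,i+1}$ to the sink, by arcs of capacity $t_b$. Join the vertices of $e\cap L_{b,i}$ to the tail of the arc for $e$, and its head to the vertices of $e\cap L_{b,i+1}$, by arcs of unbounded capacity.

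Send $t_b\ell/q_c\le1$ units through the arc for each $e$, distributed at its two ends according to the vectors just found. This is a flow of value $t_b\ell$, so there is an integral flow of the same value. The integral flow defines a $t_b$-regular bipartite multigraph between $L_{b,i}$ and $L_{b,i+1}$ whose edges lie in distinct members of $E_c$. By K\"onig's theorem, this multigraph splits into $t_b$ perfect matchings.

\medskip
{\bf Step 3: Closing the cycles.}
Fix a batch $b$ and $1\le j\le t_b$. The $j$th matchings of the classes $(b,1),\ldots,(b,h-1)$ form $\ell$ paths from $L_{b,1}$ to $L_{b,h}$ that partition $V(H)-W_b$. Their edges are distinct and lie outside $U$. Together with the $j$th sorter for $b$, they form a hamiltonian cycle.

Different pairs $(b,j)$ use disjoint sets of edges. So $H$ has $\sum_b t_b=\lfloor m/n\rfloor$ edge-disjoint hamiltonian cycles. \qed

\end{document}
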